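\documentclass[12pt]{article}
\usepackage{a4,amsmath,amssymb,cite}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\K}{\mathcal K}
\begin{document}
\title{State-space Geometry, Unstable Fluctuations\\ and\\ the General Nonextremal Black Hole in String Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the signature of the state-space metric of the general nonextremal black hole of $\mathcal N=8$ supergravity, when the mass, the angular momentum and all 56 charges fluctuate. Of the 58 directions, exactly one or exactly two are unstable, and the sign of an explicit function decides which. For static black holes, we obtain the Gibbs free energy in closed form from a quartic Landau polynomial. The second instability begins at the spinodal of this polynomial. We also solve the charge-anticharge geometries of Bellucci and Tiwari for arbitrary charges. Their eight parameter metric is conformally flat, with the everywhere regular scalar curvature $21/S$. In the full state-space, the same black holes have a critical surface on which the scalar curvature diverges.
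\end{abstract}

\section{Introduction}
In this paper, we count the unstable statistical fluctuations of asymptotically flat black holes in type II string theory on $T^6$, in the supergravity approximation. The framework is the thermodynamic geometry of Weinhold \cite{wein} and Ruppeiner \cite{rup}, in which the Hessian of a thermodynamic potential is a metric on the space of states. It has been applied to the standard black holes of general relativity \cite{aman,avr} and, recently, to black holes of gauged supergravity \cite{anab,sim}.

Our starting point is the work of Bellucci and Tiwari \cite{BT,BT2} on the entropy \cite{HLM}
\begin{equation}\label{eight}
S=2\pi\prod_{I=1}^4(\sqrt{n_I}+\sqrt{m_I})
\end{equation}
of four species of branes and antibranes. They computed the leading principal minors of the metric, and its scalar curvature on the line $n_I=m_I=k$. They found no phase transition.

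Eq.~(\ref{eight}) describes static solutions with four net charges. The general black hole has 56 charges and rotates. Its seed was later constructed by Chow and Comp\`ere \cite{CC}, and its entropy was written in duality invariant form by S\'arosi \cite{Sar} and by Comp\`ere and Lekeu \cite{CL}. These formulas are implicit, since they contain auxiliary parameters or scalar charges. Cveti\v c, Gibbons, L\"u and Pope \cite{CGLP} studied the Gibbs surfaces and the left and right thermodynamics of STU black holes. They noted that thermodynamic metrics of black holes are typically Lorentzian, and showed that the entropy of Kaluza-Klein dyons is not super-additive. To our knowledge, neither the signature nor the degeneracy locus of the metric has been determined for the general black hole.

We establish the following results.
\begin{enumerate}
\item[(i)] The 58 dimensional metric has exactly one negative direction where the function $\K$ of Eq.~(\ref{K}) is positive, and exactly two where it is negative. It degenerates only at $\K=0$. This is our main result.
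\item[(ii)] The Gibbs free energy of the general static black hole is given by Eqs.~(\ref{P}) and (\ref{landau}). The only implicit step is one cubic equation.
\item[(iii)] For Eq.~(\ref{eight}), and for any number of species, all principal minors and the scalar curvature have closed forms at all charges.
\item[(iv)] In the full state-space, the black holes (\ref{eight}) have the critical surface (\ref{crit}). Two dyonic branches bifurcate there, and the scalar curvature has a double pole.
\end{enumerate}

In section 2, we fix our conventions. In section 3, we treat the charge-anticharge configurations. In section 4, we analyze the general black hole and then return to the eight charge case. Section 5 contains remarks and open issues. The longer computations are given in the appendices.

\section{Definition of State-space Geometry}
For an entropy $S(X)$, the state-space metric is $g_{ab}=-\partial_a\partial_bS$. Its \emph{index} is the number of its negative eigenvalues, that is, the number of independent unstable Gaussian fluctuations. A subsystem is locally stable if the restriction of $g$ to it is positive definite.

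Long range correlations are customarily measured by the scalar curvature $R$. We choose its sign so that spheres have $R>0$. With $C_{abc}=\partial_ag_{bc}$, a Hessian metric has \cite{Tot,CGLP}
\begin{equation}\label{R}
R=\tfrac14\big(C_{abc}C^{abc}-C^a{}_{ac}\,C_b{}^{bc}\big).
\end{equation}
Newton's constant is set to one. For complex numbers we write $A\cdot B=\re\bar AB$, and for complex vectors we sum this over the components.

\section{Charge-Anticharge Black Holes in String Theory}
\subsection{Stability Conditions}
Consider $r$ species and the entropy $S=2\pi\prod_{I=1}^rf_I$, where each $f_I$ is either $\sqrt{n_I}$ or $\sqrt{n_I}+\sqrt{m_I}$. Let $X_1,\dots,X_D$ be all the variables. If $X_a$ belongs to the species $I$, put $\kappa_a=\sqrt{X_a}/f_I$ and $\epsilon_a=\kappa_a\,dX_a/2X_a$. Differentiating twice gives
\begin{equation}\label{gprod}
\frac gS=\sum_a\frac{\epsilon_a^2}{\kappa_a}+\sum_I\Big(\sum_{a\in I}\epsilon_a\Big)^2-\Big(\sum_a\epsilon_a\Big)^2 .
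\end{equation}
Let $B$ be any set of variables, and let $P_I$ be the sum of $\kappa_a$ over its members of species $I$. We apply the determinant formula for a rank one update to each species, and then to the last square. The principal minor of $B$ is
\begin{equation}\label{minor}
p_B=\prod_{a\in B}\frac{S\kappa_a}{4X_a^2}\ \prod_I(1+P_I)\ \Big(1-\sum_I\frac{P_I}{1+P_I}\Big).
\end{equation}
Since (\ref{gprod}) is a positive form minus one square, $B$ is stable if and only if $\sum_IP_I/(1+P_I)<1$.

\subsection{Long Range Correlations}
Put $\tau_I=\ln f_I$. For each species with antibranes, put
\begin{equation}\label{t}
t_I=\cos\vartheta_I=\frac{\sqrt{n_I}-\sqrt{m_I}}{\sqrt{n_I}+\sqrt{m_I}} .
\end{equation}
Then $\epsilon_a=\kappa_ad\tau_I+d\kappa_a$, with $\kappa_a=(1\pm t_I)/2$, and Eq.~(\ref{gprod}) becomes
\begin{equation}
g=S\Big[2\sum_I d\tau_I^2-\Big(\sum_I d\tau_I\Big)^2+\sum_I d\vartheta_I^2\Big].
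\end{equation}
The bracket has constant coefficients. It is degenerate for $r=2$ and is a Minkowski metric for $r\ge3$. In the latter case, $\ln S$ is a linear function whose gradient has the squared norm $r/(2-r)$. The conformal transformation law of the scalar curvature gives
\begin{equation}\label{Rprod}
R=\frac{r\,(D-1)(D-2)}{4(r-2)\,S}.
\end{equation}
For the three, four, six and eight charge configurations, $RS$ equals $3/2$, $9/2$, $15$ and $21$. The first two values agree with Ref.~\cite{BT}. At $n_I=m_I=k$, the last two agree with it up to the sign, which in a fixed convention is the same in all four cases. Eq.~(\ref{Rprod}) also shows that the locus $R=0$ suggested in Refs.~\cite{BT,BT2} is empty.

\section{General Nonextremal Black Holes in String Theory}
\subsection{Black Hole Entropy}
We now fix the asymptotic moduli. The 56 charges are then linear coordinates on the space of complex antisymmetric $8\times8$ central charge matrices $Z$. The state-space variables are $(M,Z,J)$. We use two published results.
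\begin{enumerate}
\item[(a)] The nonextremal single center black holes are the $Spin^*(16)$ transforms of the Kerr solution which have zero NUT charge \cite{BMG,BNS}. An $SU(8)$ rotation brings each of them into the STU truncation \cite{CH,CC}. There $Z$ is skew-diagonal, with entries $Z_1,\dots,Z_4$, and the generating group is $SU(1,1)^4$.
\item[(b)] The mass and the charges do not depend on the rotation parameter, and $S=2\pi(\sqrt{F+\Delta}+\sqrt{F-J^2})$, with $F$ and $\Delta$ independent of $J$. If the vacuum seed has mass $m$ and NUT charge $n$, and the transformed NUT charge is $m\nu_1+n\nu_2$, then $F=(m^2+n^2)(m\nu_2-n\nu_1)^2$ \cite{CC,CL}.
\end{enumerate}

Our parametrization rests on the spinor and four-qubit descriptions of the charge matrix \cite{BNS,BMP,Lev}. Let $\mathcal E$ be the ten dimensional space of complex $\lambda\ne0$ and $w_1,\dots,w_4$, with $x_i=|w_i|^2<1$. Define
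\begin{equation}
p=\prod_iw_i,\quad \nu=\lambda p,\quad u_i=\lambda w_i,\quad v_i=\lambda\prod_{j\ne i}w_j,\quad c=|\lambda|\prod_i\sqrt{1-x_i}.
\end{equation}
The mass $M$, the NUT charge $N$ and the central charges are
\begin{equation}\label{charges}
M+iN=\lambda+\bar\nu,\qquad Z_i=u_i+\bar v_i .
\end{equation}
We also introduce
\begin{equation}
\begin{gathered}
\mu+i\psi=\lambda-\bar\nu,\qquad \beta_L=2\mu,\qquad \phi^L_i=u_i-\bar v_i,\\
Y_i=\frac c2\,\frac{1+x_i}{1-x_i},\qquad \beta_R=\sum_iY_i,\qquad \phi^R_i=\frac{c\,w_i}{1-x_i}.
\end{gathered}
\end{equation}
The condition $N=0$ reads $\lambda=\mu/(1-p)$, and it gives $M=\mu(1-|p|^2)/|1-p|^2$. Hence the physical locus $\mathcal E_0=\{N=0,\ M>0\}$ is parametrized by $\mu>0$ and the $w_i$. In particular, it is connected. On it,
\begin{equation}\label{S}
\frac S{2\pi}=s_L+\sqrt{s_R^2-J^2},\qquad s_L=\tfrac12c\beta_R,\qquad s_R=\tfrac12c\beta_L,
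\end{equation}
and nonextremality means $|J|<s_R$. Eqs.~(\ref{charges}) and (\ref{S}) are derived in Appendix A.

\subsection{State-space Metric}
Define the one-forms
\begin{equation}
\theta=\frac{d\lambda}\lambda-\sum_i\frac{\bar w_i\,dw_i}{1-x_i},\qquad \Theta=c\im\theta,
\end{equation}
so that $\re\theta=dc/c$. Appendix B shows that, on all of $\mathcal E$,
\begin{equation}\label{first}
ds_L=\beta_LdM-\phi^L\cdot dZ+2\psi\,dN,\qquad ds_R=\beta_RdM-\phi^R\cdot dZ+N\Theta .
\end{equation}
On $\mathcal E_0$, these are the known left and right first laws \cite{CvL,CGLP}.

Write $J=s_R\sin\chi$ and $\gamma=1/\cos\chi\ge1$, and put
\begin{equation}
\begin{gathered}
\beta=\beta_L+\gamma\beta_R,\qquad \phi=\phi^L+\gamma\phi^R,\qquad \Lambda=\beta_R+\gamma\beta_L,\\
\Gamma=\gamma^2-1,\qquad D_i=\tfrac12\Lambda+\Gamma Y_i .
\end{gathered}
\end{equation}
On $\mathcal E_0$, the quantities $\beta$, $\Lambda$ and $D_i$ are positive. The temperature is $T=1/(2\pi\beta)$, and the potentials conjugate to $Z$ are $\Phi=\phi/\beta$. The Hessian of Eq.~(\ref{S}) gives
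\begin{equation}\label{split}
\frac g{2\pi}=g_\gamma+\gamma s_R\,d\chi^2,\qquad g_\gamma=-d\beta\,dM+d\phi\cdot dZ .
\end{equation}
Here and below, $\gamma$ is held constant in all differentials.

Two further facts are proved in Appendix C. First, $(M,N,Z_i)$ are local coordinates everywhere on $\mathcal E$. Second, the 48 charge directions transverse to the STU truncation split off orthogonally, and $g_\gamma$ is positive definite on them. It remains to study $g_\gamma$ on the nine dimensional space $\mathcal E_0$.

\subsection{Stability Conditions}\label{main}
Define
\begin{equation}\label{K}
\K=\beta_R^2-\beta_L^2+\Lambda\beta_R-\sum_{i=1}^4\frac{\phi^R_i\cdot(\beta\phi_i+\Gamma\Lambda\phi^R_i)}{D_i}.
\end{equation}
We shall prove that, for every nonextremal black hole, the numbers of positive, zero and negative eigenvalues of $g$ are
\begin{equation}\label{sig}
(n_+,n_0,n_-)=\begin{cases}(57,0,1),&\K>0,\\ (56,1,1),&\K=0,\\ (56,0,2),&\K<0.\end{cases}
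\end{equation}
The method is to let the NUT charge fluctuate as well. The metric then has an extension which never degenerates, and whose signature can therefore be read off at the Schwarzschild solution.

\paragraph{The direction of fixed potentials.}
The two-form $d\Theta$ is symplectic on $\mathcal E$. Define $X_f$ by $\iota_{X_f}d\Theta=-df$, and write $\{f,f'\}=X_ff'$. If $f$ has degree one under real rescalings of $\lambda$, then $\Theta(X_f)=f$, by Euler's relation. For a constant vector $k\in\mathbb C^4$, Appendix D gives
\begin{equation}\label{br}
\begin{aligned}
\{\beta,\phi_i\}&=-i\Gamma\phi^R_i,&\qquad \{k\cdot\phi,\phi_i\}&=-iD_ik_i,\\
\{\beta,\psi\}&=\Lambda,& \{k\cdot\phi,\psi\}&=\tfrac12k\cdot(\gamma\phi-\Gamma\phi^R).
\end{aligned}
\end{equation}
At a given point of $\mathcal E_0$, choose
\begin{equation}
k_i=\Gamma\phi^R_i/D_i,\qquad V=X_\beta-X_{k\cdot\phi}.
\end{equation}
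By Eq.~(\ref{br}), $d\beta(V)=0$ and $d\phi(V)=0$. Moreover,
\begin{equation}\label{V}
\Theta(V)=\beta-k\cdot\phi,\qquad (2d\psi-\gamma\Theta)(V)=\Lambda-\Gamma(\beta_R-k\cdot\phi^R).
\end{equation}
The definitions give
\begin{equation*}
\phi^R_i\cdot\phi_i=\gamma\big(Y_i^2-\tfrac14c^2\big)+\mu Y_i-\tfrac12cM<Y_i(\gamma Y_i+\mu),\qquad \Gamma(\gamma Y_i+\mu)<\gamma D_i .
\end{equation*}
It follows that $k\cdot\phi\le\gamma\beta_R$, and thus
\begin{equation}\label{pos}
\Theta(V)\ge\beta_L>0 .
\end{equation}
The eight real components of $d\phi$ are independent, because their bracket matrix is invertible. If $d\beta$ were of the form $k'\cdot d\phi$, the brackets with $\phi$ would force $k'=k$. Then $V$ would vanish, contrary to Eq.~(\ref{pos}). Therefore $V$ spans the common kernel of $d\beta$ and $d\phi$.

\paragraph{The extended metric.}
On the tangent space of $\mathcal E$ at a point of $\mathcal E_0$, let
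\begin{equation}
\begin{gathered}
\mathcal G(X,X')=-d\beta(X)\,dM(X')+d\phi(X)\cdot dZ(X')-\omega(X)\,dN(X'),\\
\omega=2d\psi-\gamma\Theta+\frac{2\Gamma c}{\Lambda}\,dN .
\end{gathered}
\end{equation}
This form is symmetric, as one sees from $d^2(s_L+\gamma s_R)=0$ and Eq.~(\ref{first}) at $N=0$. On the hyperplane $dN=0$, it equals $g_\gamma$. Appendix B establishes the identity
\begin{equation}\label{contact}
\Lambda\,d\psi-\gamma\psi\,d\beta-\im\sum_i(\bar\phi^R_i+\gamma\bar\phi^L_i)\,d\phi_i+\Gamma\,d(cN)=\tfrac12(\gamma\Lambda+\beta)\,\Theta .
\end{equation}
Evaluated on $V$, it gives
\begin{equation}\label{om}
\omega(V)=\beta\,\Theta(V)/\Lambda>0 .
\end{equation}
Since $(M,N,Z)$ are coordinates, a vector in the kernel of $\mathcal G$ is annihilated by $d\beta$, $d\phi$ and $\omega$. It is a multiple of $V$, and so it vanishes by Eq.~(\ref{om}).

Thus $\mathcal G$ is nondegenerate on the connected set $\mathcal E_0\times\{\gamma\ge1\}$, and its signature is constant. At $w=0$ and $\gamma=1$, we have
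\begin{equation*}
\mathcal G=-4\,dM^2-dN^2+2|dZ|^2 .
\end{equation*}
Hence $\mathcal G$ has index two everywhere.

\paragraph{Restriction to zero NUT charge.}
We have $\mathcal G(V,\,\cdot\,)=-\omega(V)\,dN$. The physical tangent space is therefore the orthogonal complement of $V$. Insert Eq.~(\ref{V}) in Eq.~(\ref{om}) and use $\beta^2-\Lambda^2=\Gamma(\beta_R^2-\beta_L^2)$. After division by $\Gamma$, the result is
\begin{equation}\label{dN}
2c\,dN(V)=\K ,
\end{equation}
which extends to $\gamma=1$ by continuity. Consequently, $\mathcal G(V,V)=-\omega(V)\K/2c$.

If $\K>0$, then $V$ accounts for one of the two negative directions, and its complement has index one. If $\K<0$, the complement contains both. If $\K=0$, the complement contains $V$ as its only null direction and has index one. This proves Eq.~(\ref{sig}).

The determinant of $\mathcal G$ on the hyperplane $dN=0$ is a nonzero multiple of $\mathcal G^{-1}(dN,dN)$. So $\det g$ equals $\K$ times a smooth function without zeros. We also note that $\K/\gamma\to\frac14\beta_Lc^2\sum_iY_i^{-1}>0$ as $\gamma\to\infty$. At fixed mass and charges, sufficiently fast rotation always removes the second instability.

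\subsection{Static Configurations}
Let $J=0$, and put $\sigma=2\psi/\beta$. By Eq.~(\ref{first}), $\sigma$ is the potential conjugate to the NUT charge. Let $e_1,e_2,e_3$ be the elementary symmetric functions of the four numbers $|\Phi_i|^2$, and let $\Pf\Phi=\prod_i\Phi_i$. These are $SU(8)$ invariants of the matrix $\Phi$, so the following formulas hold for all 56 potentials. Define
\begin{equation}\label{P}
\begin{gathered}
a=(1-e_1)^2-4e_2+8\re\Pf\Phi,\qquad h=16\im\Pf\Phi,\\
\mathcal P(\Phi,\sigma)=(\sigma^2+a)^2-4h\sigma-64\big[(1-e_1)\re\Pf\Phi+e_3\big].
\end{gathered}
\end{equation}
In Appendix E, we eliminate $(\lambda,w)$ and find
\begin{equation}\label{elim}
16c^2=\beta^2\mathcal P,\qquad 8cN=\beta^2(\sigma^3+a\sigma-h).
\end{equation}
The entropy has degree two in $(M,Z)$, so the Gibbs free energy is $G=M-TS-\Phi\cdot Z=TS=c/2$. For $\gamma=1$, Appendix D gives $V=2\partial_\sigma$ at fixed $(T,\Phi)$. Eqs.~(\ref{dN}) and (\ref{elim}) now show that every static black hole satisfies
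\begin{equation}\label{landau}
G=\frac{\sqrt{\mathcal P(\Phi,\sigma)}}{16\pi T},\qquad \sigma^3+a\sigma=h,\qquad \K=\tfrac12\beta^2(3\sigma^2+a).
\end{equation}
The cubic equation is $\partial_\sigma\mathcal P=0$. Thus $\mathcal P$ is an exact Landau polynomial, with order parameter $\sigma$ and external field $h$. A black hole at a nondegenerate minimum has one unstable fluctuation. A black hole at the local maximum has two.

\subsection{Eight Charge Configurations}
The conditions $N=\sigma=0$ say that $\lambda$ and $p$ are real. An $SU(8)$ rotation then makes all the $w_i$ real. Let $\mathsf H$ be the matrix with the rows $(1,1,1,1)$, $(1,1,-1,-1)$, $(1,-1,1,-1)$, $(1,-1,-1,1)$, and write $w_i=\tanh\frac12(\mathsf H\delta)_i$. Eqs.~(\ref{charges}) and (\ref{S}) give $Z=\mathsf HQ$ and
\begin{equation}\label{four}
M=\frac c4\sum_I\cosh2\delta_I,\qquad Q_I=\frac c4\sinh2\delta_I,\qquad S=4\pi c^2\prod_I\cosh\delta_I .
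\end{equation}
These are the black holes (\ref{eight}), with $n_I/m_I=e^{4\delta_I}$ \cite{HLM}, oriented so that the limit without antibranes is supersymmetric. They form precisely the branch $\sigma=0$.

The potential conjugate to $Q_I$ is $\tanh\delta_I$, which is the variable $t_I$ of Eq.~(\ref{t}). Substituting $\Phi=\mathsf Ht/4$ in Eq.~(\ref{P}), we get $h=0$ and $a=1+\prod_It_I-\frac12\sum_It_I^2$. The full metric therefore degenerates on the surface
\begin{equation}\label{crit}
\sum_{I=1}^4t_I^2=2+2\,t_1t_2t_3t_4 ,
\end{equation}
and it has index two when the left side is larger. For example:
\begin{itemize}
\item For $t=(t,t,t,t)$, we have $a=(1-t^2)^2$, and the index is always one.
\item For $t=(t,t,t,-t)$, the spacetime metric is the same Reissner-Nordstr\"om metric, but the index is two for $t^2>\sqrt2-1$.
\item For $t_I=1-\varepsilon_I$, we have $2a=(\sum\varepsilon_I)^2-2\sum\varepsilon_I^2+O(\varepsilon^3)$. Both indices occur arbitrarily close to the supersymmetric limit.
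\end{itemize}

By Appendix D, $(T,\Phi,\sigma)$ are local coordinates on $\mathcal E$ near $\mathcal E_0$. For small negative $a$, the roots $\sigma=\pm\sqrt{-a}$ thus give two further black holes with the same temperature and potentials. They have index one, and their value of $\mathcal P$ is lower by $a^2$. The nonzero vector $\partial_\sigma$ is odd under complex conjugation, so these black holes have $\im Z\ne0$. They carry the charges dual to the $Q_I$, although the dual potentials vanish.

\subsection{Long Range Correlations}
The scalar curvature of the full state-space is finite wherever $\K\neq0$. We now approach the surface (\ref{crit}) along the family (\ref{four}).

Exactly one eigenvalue $\varepsilon$ of $g$ tends to zero. By section \ref{main}, it equals $a$ times a smooth nonzero function. Label its eigenvector by $0$. This vector tends to a multiple of $\partial_\sigma$, so it is odd under the symmetry $Z\to\bar Z$, and $C_{000}=0$. First order perturbation theory gives $C_{00b}=\partial_b\varepsilon$. In Eq.~(\ref{R}), the term $\varepsilon^{-2}g^{bb'}C_{00b}C_{00b'}$ occurs three times in the first contraction and once in the second. All other terms are $O(1/\varepsilon)$. Hence
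\begin{equation*}
R=\frac{g^{-1}(d\varepsilon,d\varepsilon)}{2\varepsilon^2}+O(1/\varepsilon).
\end{equation*}
The function $\varepsilon$ is invariant under $SU(8)$, conjugation and $J\to-J$. Its gradient is therefore tangent to the family (\ref{four}). On this family, $g=T^{-1}(dT\,dS+\sum_I dt_I\,dQ_I)$ with $T=c/2S$, so that
\begin{equation}
\frac gS=-\frac12(d\ln S)^2+\sum_I(1+t_I^2)\,d\delta_I^2-\frac12\Big(\sum_It_I\,d\delta_I\Big)^2 .
\end{equation}
Put $a_I=\partial a/\partial\delta_I=(1-t_I^2)\big(\prod_{I'\ne I}t_{I'}-t_I\big)$. Inverting the last metric, we obtain
\begin{equation}\label{pole}
R=\frac1{2Sa^2}\left[\sum_I\frac{a_I^2}{1+t_I^2}+\frac{\big(\sum_It_Ia_I/(1+t_I^2)\big)^2}{2-\sum_It_I^2/(1+t_I^2)}\right]+O(1/a).
\end{equation}
Both terms in the bracket are nonnegative. If $|t_I|$ is the largest of the four, then $a_I\ne0$ unless $t=0$, where $a=1$. Thus $R\to+\infty$ as $a^{-2}$ at every point of the critical surface.

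\section{Conclusion and Outlook}
The general nonextremal black hole of $\mathcal N=8$ supergravity has either one or two unstable statistical fluctuations, and Eq.~(\ref{K}) distinguishes the two cases. For static black holes, the change of signature is the spinodal of an exact Landau polynomial. The brane-antibrane black holes form its symmetric branch.

\subsection*{General Remarks}
The regular curvature (\ref{Rprod}) and the singular curvature (\ref{pole}) belong to different state-spaces. In the first, the eight brane numbers fluctuate. In the second, all conserved charges fluctuate at fixed moduli. The soft mode consists of dual charges, and so it cannot be seen in the first space.

Stability is meant here in the thermodynamic sense, and we make no claim about classical perturbations. Since the index is never zero, all the branches above are saddle points of the grand canonical ensemble.

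\subsection*{Future Directions and Open Issues}
\begin{itemize}
\item We have not obtained the 58 dimensional scalar curvature in closed form. Eq.~(\ref{pole}) gives its leading singularity on the surface (\ref{crit}) only.
\item It is open whether the bifurcation becomes a transition between stable phases when the black hole is placed in a cavity.
\item The microscopic meaning of $\sigma$, and the $\alpha'$-corrections to $\K$, remain to be found.
\end{itemize}

\appendix
\section{Charges and Entropy}
In the STU model, the three dimensional Noether charge transforms in the $(\mathbf2,\mathbf2,\mathbf2,\mathbf2)$ of $SU(1,1)^4$ \cite{BMP,Lev}. Its $0000$ component is $M+iN$. With a choice of constant phases, its components $1000,\dots,0001$ are the $Z_i$. The Schwarzschild solution of mass $c$ has the charge $c(|0000\rangle+|1111\rangle)$. Let $\mathcal U$ be the group element with the factors
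\begin{equation}\label{U}
\begin{pmatrix}\xi_i&\bar\eta_i\\ \eta_i&\bar\xi_i\end{pmatrix},\qquad |\xi_i|^2-|\eta_i|^2=1 .
\end{equation}
Acting with it gives Eq.~(\ref{charges}), with $\lambda=c\prod_i\xi_i$ and $w_i=\eta_i/\xi_i$.

Let $\mathbf e,\mathbf h,\mathbf f$ be the Ehlers generators, as in Ref.~\cite{BNS}. Let $\langle\,,\rangle$ be the Killing form twisted by the involution of the coset, normalized by $\langle\mathbf e,\mathbf e\rangle=1$. The static solution has the coset representative $\mathcal V=\exp(-c\tau\,\mathcal U\mathbf h)$ and the metric
\begin{equation*}
ds^2=-e^{2U}dt^2+e^{-2U}\Big(\frac{c^4d\tau^2}{\sinh^4c\tau}+\frac{c^2d\Omega^2}{\sinh^2c\tau}\Big).
\end{equation*}
In the parabolic gauge, $\mathcal V^{-1}\mathbf e=e^{-2U}\mathbf e$. Thus, in any gauge, $e^{-4U}=\langle\mathcal V^{-1}\mathbf e,\mathcal V^{-1}\mathbf e\rangle$. The eigenspaces of $\mathrm{ad}(\mathcal U\mathbf h)$ are orthogonal, and the highest eigenvalue $2$ has the single eigenvector $\mathcal U\mathbf e$. So $e^{-2U}\sim e^{2c\tau}|\langle\mathbf e,\mathcal U\mathbf e\rangle|$ as $\tau\to\infty$, and $S=4\pi c^2|\langle\mathbf e,\mathcal U\mathbf e\rangle|$.

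Split $\mathbf e$ into $(\mathbf e-\mathbf f)/2$ and $(\mathbf e+\mathbf f)/2$. These lie in orthogonal invariant subspaces, and each has the squared norm $1/2$. The first is proportional to the sum of the four compact generators. It contributes $\frac18\sum_i(|\xi_i|^2+|\eta_i|^2)=\beta_R/4c$. The second is the direction of pure NUT charge. The transform of a pure NUT seed is obtained by $\lambda\to i\lambda$, and its NUT charge is $\mu$. This part contributes $\mu/2c$.

This proves Eq.~(\ref{S}) for $J=0$. The substitution $\lambda\to i\lambda$ is $(m,n)\to(-n,m)$ on the seed. Hence (b) gives $\sqrt F=c\mu=s_R$, and Eq.~(\ref{S}) follows for all $J$.

\section{Differential Identities}
By direct substitution,
\begin{equation}\label{lag}
\begin{gathered}
2(\lambda\,d\nu-\nu\,d\lambda)=\sum_i(u_idv_i-v_idu_i)=2\lambda^2dp,\\
2s_L=2|\lambda|^2-2|\nu|^2-|u|^2+|v|^2 .
\end{gathered}
\end{equation}
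Expand $2\re[(\bar\lambda-\nu)\,d(\lambda+\bar\nu)]-(u-\bar v)\cdot d(u+\bar v)$. The cross terms cancel by the first line of (\ref{lag}), and the rest is $ds_L$ by the second. This is the left first law.

For the right first law, put $A=\lambda-\nu=\mu+iN$ and use
\begin{equation*}
\re(\bar w_idZ_i)=\re\big[x_id\lambda+d\nu+(\lambda x_i-\nu)\,dw_i/w_i\big].
\end{equation*}
Since $\nu\,dp/p=A\,d\lambda/\lambda-dA$, we obtain
\begin{equation*}
\beta_RdM-\phi^R\cdot dZ=c\re\Big[2dA-A\sum_i\frac{\bar w_idw_i}{1-x_i}+\nu\frac{dp}p\Big]=c\re[dA+A\theta].
\end{equation*}
The last expression is $d(c\mu)-N\Theta$, as required.

We next derive three identities, in which sums over $i$ are understood:
\begin{align}
\beta_Ld\psi-\psi\,d\beta_L-\im(\bar\phi^Ld\phi^L+\bar\phi^Rd\phi^R)&=\beta_R\Theta,\label{I1}\\
\beta_Rd\psi-\im\bar\phi^Rd\phi^L&=\mu\Theta+d(cN),\label{I2}\\
-\psi\,d\beta_R-\im\bar\phi^Ld\phi^R&=\mu\Theta-d(cN).\label{I3}
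\end{align}
By Eq.~(\ref{lag}), $\beta_Ld\psi-\psi\,d\beta_L-\im\bar\phi^Ld\phi^L=2\im\partial s_L$, where $\partial$ is the holomorphic differential. From $2s_L=c\beta_R$ and $\partial c^2=c^2\theta$, this equals $\beta_R\Theta+\im\bar\phi^Rd\phi^R$. This gives Eq.~(\ref{I1}). Eq.~(\ref{I2}) is the right first law after $\lambda\to-i\lambda$. Contracting it with the Euler field gives $\beta_R\psi-\im\bar\phi^R\phi^L=2cN$. Subtracting the differential of this relation from Eq.~(\ref{I2}) gives Eq.~(\ref{I3}).

The sum of Eqs.~(\ref{I1}), (\ref{I2}) and (\ref{I3}), with the weights $\gamma$, $1$ and $\gamma^2$, is Eq.~(\ref{contact}).

\section{Coordinates and Transverse Correlations}
\paragraph{The STU directions.}
By the left first law, the bilinear form $-d\beta_L\otimes dM-2d\psi\otimes dN+d\phi^L\otimes dZ$ is symmetric. If it is nondegenerate, then $dM$, $dN$ and $dZ$ are independent. Its quadratic form is $-2|d\lambda|^2+2|d\nu|^2+|du|^2-|dv|^2$, which is the Levi form of $-2s_L$.

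Put $C_i=2Y_i/c\ge1$, $H=\frac12\sum_iC_i$, $d_i=H-C_i$, $b_i=\phi^R_i/c$ and $\zeta_i=dw_i/(1-x_i)$. Then $2s_L=c^2H$, and this Levi form equals $c^2$ times
\begin{equation*}
-H\Big|\theta+\frac1H\sum_i\bar b_i\zeta_i\Big|^2+\Big[\sum_id_i|\zeta_i|^2+\frac1H\Big|\sum_i\bar b_i\zeta_i\Big|^2\Big].
\end{equation*}
It suffices to show that the bracket is positive definite. This is clear if all $d_i>0$. Otherwise, let $d_1=-\epsilon\le0$. The sum of two of the $d_i$ is the sum of the other two $C_i$, so $d_j\ge\epsilon+2$ for $j>1$. We then need only the determinant of the bracket, which has the sign of
\begin{equation*}
|b_1|^2-\epsilon H-\epsilon\sum_{j>1}|b_j|^2/d_j .
\end{equation*}
We have $4|b_i|^2=C_i^2-1$, $C_1=H+\epsilon$ and $C_2+C_3+C_4=H-\epsilon$. Therefore
\begin{equation*}
4(|b_1|^2-\epsilon H)=(C_2+C_3+C_4)^2-1>4\sum_{j>1}|b_j|^2 ,
\end{equation*}
and the determinant is positive.

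\paragraph{The transverse directions.}
For an antisymmetric matrix $w$ with $w^\dagger w<1$, the $SU(8)$ covariant expressions are $u=\lambda w$, $v=\lambda\,\partial\Pf w/\partial w$ and $\phi^R=cw(1-w^\dagger w)^{-1}$. A skew-diagonal $w$ is fixed by $SU(2)^4$. The six off-diagonal $2\times2$ blocks carry nontrivial, mutually inequivalent representations of this group. All invariants are therefore stationary along these blocks, so Eq.~(\ref{first}) extends to them. For the same reason, the blocks are orthogonal to each other and to the STU directions.

Let $X$ be a variation of $w$ in the block $(1,2)$, and let $X^\sharp$ be the complex conjugate of its cofactor matrix. Since $\Pf w=w_3w_4(w_1w_2-\det X)$, we find
\begin{equation*}
\begin{gathered}
\delta Z=\lambda X-\bar\lambda\bar w_3\bar w_4X^\sharp,\qquad \delta\phi^L=\lambda X+\bar\lambda\bar w_3\bar w_4X^\sharp,\\
\delta\phi^R=\frac{c\,(X+w_1w_2X^\sharp)}{(1-x_1)(1-x_2)} .
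\end{gathered}
\end{equation*}
The map $X\mapsto\delta Z$ is invertible, and $\delta\phi^L\cdot\delta Z=|\lambda|^2(1-x_3x_4)|X|^2$ is positive. The product $\delta\phi^R\cdot\delta Z$ is a positive multiple of
\begin{equation*}
\mu|X|^2+2\re\big[\lambda(\bar w_1\bar w_2-w_3w_4)\det X\big].
\end{equation*}
This is positive on $\mathcal E_0$, because $\mu=|\lambda||1-p|$, $2|\det X|\le|X|^2$ and
\begin{equation*}
|1-p|^2-|\bar w_1\bar w_2-w_3w_4|^2=(1-x_1x_2)(1-x_3x_4)>0 .
\end{equation*}

\section{Poisson Brackets}
A hat denotes the value at $\gamma=1$. Near $\mathcal E_0$ we have $\hat\beta>0$, and Eq.~(\ref{contact}) becomes
\begin{equation}
\Theta=d\psi-\psi\,d\ln\hat\beta-\im\sum_i\bar\varphi_i\,d\varphi_i,\qquad\varphi=\hat\phi\,\hat\beta^{-1/2}.
\end{equation}
Since $d\Theta$ is nondegenerate, $(\hat\beta,\hat\phi,\psi)$ are local coordinates. They are Heisenberg coordinates of the kind used in the quasiconformal realization of Ref.~\cite{GKN}. We read off
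\begin{equation}\label{D1}
X_{\hat\beta}=\hat\beta\,\partial_\psi,\qquad \{k\cdot\hat\phi,\hat\phi\}=-\tfrac i2\hat\beta k,\qquad\{k\cdot\hat\phi,\psi\}=\tfrac12k\cdot\hat\phi .
\end{equation}

In the variables (\ref{U}), we have $\Theta=c\sum_i\im(\bar\xi_id\xi_i-\bar\eta_id\eta_i)$ and $\phi^R_i=c\bar\xi_i\eta_i$. The group $SU(1,1)^4$ preserves $\Theta$, so each generator $X$ has the Hamiltonian $\Theta(X)$. The flow $\dot\xi_i=\frac i2\xi_i$, $\dot\eta_i=-\frac i2\eta_i$ is generated by $\beta_R$. It gives
\begin{equation}\label{D2}
\dot\phi^R=-i\phi^R,\qquad\dot\phi^L=i\phi^L,\qquad\dot\psi=\beta_L .
\end{equation}
The flow $\dot\xi_i=\frac i2\bar k_i\eta_i$, $\dot\eta_i=-\frac i2k_i\xi_i$ is generated by $k\cdot\phi^R$. It gives
\begin{equation}\label{D3}
\begin{gathered}
\dot\phi^R_i=-iY_ik_i,\qquad\dot\beta_{L,R}=k\cdot i\phi^{L,R},\qquad\dot\psi=\tfrac12k\cdot\phi^L,\\
\dot\phi^L_i=-\tfrac i2(\mu+i\psi)k_i+\tfrac i2\sum_{j\ne i}\Sigma_{ij}\bar k_j .
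\end{gathered}
\end{equation}
Here $\Sigma_{12}=\lambda w_1w_2-\bar\lambda\bar w_3\bar w_4$, and similarly for the other pairs. As $\Sigma$ is symmetric, it drops out of the combination
\begin{equation}\label{D4}
\{k\cdot\phi^R,k'\cdot\phi^L\}+\{k\cdot\phi^L,k'\cdot\phi^R\}=-\mu\,k'\cdot ik .
\end{equation}
Now write $\beta=\hat\beta+(\gamma-1)\beta_R$ and $\phi=\hat\phi+(\gamma-1)\phi^R$. Eqs.~(\ref{D1})--(\ref{D4}) and bilinearity give Eq.~(\ref{br}). For instance, the coefficient of $-ik_i$ in $\{k\cdot\phi,\phi_i\}$ is $\frac12\hat\beta+(\gamma-1)\mu+(\gamma^2-1)Y_i=D_i$.

\section{The Landau Polynomial}
Let $\gamma=1$, and scale $\lambda$ so that $\beta=1$. By continuity, we may assume $p\neq0$. Put $y_i=Y_i-c/2$, $\rho_i=|\phi_i|^2$ and
\begin{equation*}
q(y)=y(y+c)+\lambda y-\bar\nu(y+c).
\end{equation*}
Then $|\phi^R_i|^2=y_i(y_i+c)$ and $\bar\phi^R_i\phi_i=q(y_i)$. Let $\bar q$ be the polynomial with the conjugate coefficients. The cubic $q\bar q-\prod_i(y-y_i)$ vanishes at $y=0$ and $y=-c$. Its leading coefficient is $2\mu+2c+\sum_iy_i=\beta=1$. Hence, for some real $\Xi$,
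\begin{equation}\label{E1}
q\bar q-\prod_i(y-y_i)=y(y+c)(y+\Xi).
\end{equation}
At $y=y_i$, this gives $\rho_i=y_i+\Xi$. Multiplying Eq.~(\ref{E1}) over the two roots of $q$ gives $\prod_iq(y_i)=q(0)q(-c)q(-\Xi)$. Since $q(0)q(-c)=c^2\lambda\bar\nu=\prod_i\bar\phi^R_i$, we get $q(-\Xi)=\Pf\Phi$.

We also have $e_1=1-2\mu-2c+4\Xi$. In the variable $\rho=y+\Xi$, therefore,
\begin{equation}\label{E2}
q=\rho^2+z\rho+\Pf\Phi,\qquad z=\tfrac12(1-e_1+i\sigma).
\end{equation}
The coefficients of $\rho^2$ and $\rho$ in Eq.~(\ref{E1}) give
\begin{equation*}
\begin{gathered}
c-2\Xi=|z|^2+2\re\Pf\Phi-e_2=\tfrac14(\sigma^2+a),\\
\Xi(\Xi-c)=2\re(\bar z\Pf\Phi)+e_3 .
\end{gathered}
\end{equation*}
The identity $c^2=(c-2\Xi)^2-4\Xi(\Xi-c)$ is now $16c^2=\mathcal P$.

Finally, we compute $\im\sum_iq(y_i)$ in two ways. The definition of $q$ gives $\psi(\sum_iy_i+2c)-2cN$, while Eq.~(\ref{E2}) gives $\psi e_1+4\im\Pf\Phi$. Thus
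\begin{equation*}
2cN=2\psi(c-2\Xi)-4\im\Pf\Phi=\tfrac14(\sigma^3+a\sigma-h).
\end{equation*}
Restoring $\beta$ by homogeneity yields Eq.~(\ref{elim}).

\end{document}
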